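# Poisson actions of compact groups: linearization by averaging and automatic moment maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev proved that a Poisson action of a compact simple Poisson–Lie group on a symplectic manifold preserves another symplectic form, provided that it has an equivariant moment map. We remove this hypothesis and treat every compact connected Poisson–Lie group. Haar averaging is a bijection from the symplectic forms for which a given action is Poisson onto the invariant symplectic forms. For semisimple groups, an equivariant moment map always exists. If the Drinfeld double is semisimple, it exists even on every Poisson manifold of constant rank.

## 1. Introduction

### 1.1 Known results

Let a compact simple Poisson–Lie group $G$ act on a symplectic manifold $(M,\omega)$ by a Poisson action, and **assume** that there is an equivariant moment map $m:M\to G^*$. Alekseev [A] constructed an invariant symplectic form cohomologous to $\omega$. Its ordinary moment map is $e^{-1}\circ m$, where $e:\mathfrak g^*\to G^*$ is a universal diffeomorphism. He also showed that the two forms are isotopic and extended the construction to Poisson manifolds with a moment map.

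Alekseev, Meinrenken and Woodward [AMW] treat compact connected groups with the Lu–Weinstein structure and prove compatibility with products. Xu [X] interprets the theorem as a Morita equivalence. Alekseev and Meinrenken prove functoriality [AM1] and a local linearization of $G^*$ for all coboundary Poisson–Lie groups [AM2]. Local normal forms are given in [HLP]. In all of this work the moment map is part of the data.

Less is known about its existence. For actions preserving a symplectic form, semisimplicity of $G$ suffices, by Whitehead's lemmas. For Poisson actions the problem is nonlinear.

- Lu [L1] obtains a moment map on simply connected symplectic manifolds, but it need not be equivariant.
- Ginzburg [G1] gives a uniqueness criterion and proves existence under extra hypotheses, for example for actions preserving the Poisson structure. For general compact semisimple Poisson–Lie groups he obtains an infinitesimal moment map.
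- Esposito and Nest [EN] give a criterion for integrating an infinitesimal moment map on a simply connected manifold. They work it out when $G^*$ is abelian or Heisenberg.
- Yang [Y] studies the compact homogeneous case.

Vallejo and Vorobiev [VV] study leafwise averaging of Poisson structures. In general it yields only a Dirac structure. They obtain a Poisson structure under a nondegeneracy assumption, which they verify near a leaf on which the action is symplectic.

### 1.2 Results

Throughout, $G$ is a compact connected Lie group with an arbitrary multiplicative Poisson structure $\pi_G$, and $M$ is a $G$-manifold. We do not assume that $M$ is compact or simply connected.

Call a Poisson structure $\pi$ on $M$ **compatible** if the action map $G\times M\to M$ is Poisson. Call it **admissible** if every orbit lies in a symplectic leaf and the function
$$B:M\to\wedge^2\mathfrak g^*,\qquad B_x(\xi,\eta)=\omega_x(\xi_M,\eta_M),$$
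is smooth. Here $\omega$ is the leafwise symplectic form. Every symplectic structure is admissible.

**Theorem A.** *Haar averaging $\omega\mapsto\bar\omega=\int_G g^*\omega\,dg$ is a bijection*
$$\{\text{compatible symplectic forms on }M\}\longrightarrow\{G\text{-invariant symplectic forms on }M\}.$$
*More generally, leafwise averaging $\pi\mapsto\bar\pi$ is a bijection from admissible compatible Poisson structures onto admissible invariant ones, and it preserves the leaves. There is an isotopy $\varphi_s$ of $M$, preserving each orbit, with $\varphi_0=\mathrm{id}$ and $(\varphi_1)_*\bar\pi=\pi$.*

Thus every Poisson action of $G$ on a symplectic manifold is conjugate to a symplectic action. This includes actions that have no moment map.

**Theorem B.** *Let $G$ be semisimple and $\pi$ compatible. The following are equivalent:*

1. *$\pi$ is admissible;*
2. *each generating vector field $\xi_M$ lies in $\pi^\sharp(\Omega^1(M))$;*
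3. *there is an equivariant moment map $m:M\to G^*$.*

*The map $m$ is then unique. It equals $\operatorname{Exp}\circ\mu$, where $\mu$ is the ordinary equivariant moment map of $\bar\pi$ and $\operatorname{Exp}:\mathfrak g^*\to G^*$ is a universal equivariant diffeomorphism. In particular, every Poisson action of $G$ on a symplectic manifold has an equivariant moment map.*

Theorems A and B give all the conclusions of [A, Theorem 1] without its moment map hypothesis.

**Theorem C.** *Suppose that the Drinfeld double of $\mathfrak g$ is semisimple, and let $\pi$ be compatible. An orbit lies in a symplectic leaf if and only if the rank of $\pi$ is constant along it. Consequently, every Poisson action of $G$ on a Poisson manifold of constant rank has a unique equivariant moment map, and Theorem A applies to it.*

The hypothesis of Theorem C holds for all the structures $\mathcal P_{(t,u)}$ with $t\ne0$ in [A]. It also holds for the Lu–Weinstein structure on any compact semisimple group. The theorem has no counterpart for $\pi_G=0$, as the example $\pi=0$ shows.

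To my knowledge Theorems A and C and the existence statement of Theorem B are new. Section 8 shows that the hypotheses cannot be dropped.

The proofs use the Lagrangian subalgebra attached to a point of $M$ by Drinfeld [Dr] and Lu [L2]. Its role as a generalized moment map is due to Evens and Lu [EL]; see also [W]. The main new step is Proposition 2.3, a topological argument that determines which subalgebras can occur. We then construct a version of Alekseev's 2-form with average zero, and apply the scaling and Moser arguments of [A, AMW].

### 1.3 Conventions

We put $\xi_M(x)=\frac{d}{dt}\big|_0\exp(-t\xi)x$, so that $\xi\mapsto\xi_M$ is a Lie algebra homomorphism. Write $\rho_x(\xi)=\xi_M(x)$, and write $\iota_\xi$ and $L_\xi$ for contraction with $\xi_M$ and the Lie derivative along it. We put $w^\sharp a=w(a,\cdot)$ for bivectors and $\omega^\flat v=\omega(v,\cdot)$ for 2-forms. On a symplectic leaf, $\pi^\sharp\omega^\flat=-\mathrm{id}$.

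An equivariant moment map is a smooth map $m:M\to G^*$, equivariant for the dressing action, such that
$$\xi_M=\pi^\sharp\langle m^*(dh\,h^{-1}),\xi\rangle .\tag{1}$$

Write $\mathfrak g=\mathfrak k\oplus\mathfrak z$, where $\mathfrak k$ is semisimple with simple ideals $\mathfrak k_i$ and $\mathfrak z$ is the centre. Let $K$ be the compact simply connected group of $\mathfrak k$. Then $\widetilde G=K\times\mathfrak z$ is the universal cover of $G$.

## 2. The double and its Lagrangian subalgebras

The right trivialization $\pi^R:G\to\wedge^2\mathfrak g$ of $\pi_G$ satisfies $\pi^R(gg')=\pi^R(g)+\mathrm{Ad}_g\pi^R(g')$. Integrating over $g'$ gives
$$\pi^R(g)=r-\mathrm{Ad}_g r,\qquad r=\int_G\pi^R .$$
Integrating again gives $\int_G\mathrm{Ad}_gr\,dg=0$. So $r$ has no component in $\wedge^2\mathfrak z$, that is,
$$r^\sharp(\mathfrak z^*)\subset\mathfrak k.\tag{2}$$

Compatibility of $\pi$ means $\pi=g_*\pi+\pi^R(g)_M$ for all $g$. This says that
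$$P:=\pi-r_M\ \text{ is invariant},\qquad\text{or equivalently}\qquad L_\xi\pi=\delta(\xi)_M,\quad \delta(\xi):=\mathrm{ad}_\xi r.\tag{3}$$

Let $\mathfrak h$ be $\mathfrak g^*$ with the Lie bracket $\langle[a,b],\xi\rangle=\delta(\xi)(a,b)$, and let $H=G^*$ be its simply connected group. The double $\mathfrak d=\mathfrak g\oplus\mathfrak h$ is the Lie algebra that contains $\mathfrak g$ and $\mathfrak h$ as subalgebras and leaves the natural pairing invariant. A subspace is *Lagrangian* if it equals its orthogonal.

Define $j:\mathfrak g^*\to\mathfrak d$ by $ja=a-r^\sharp a$. Its image is a Lagrangian complement to $\mathfrak g$. The following description of $\mathfrak d$ is essentially known (compare [LS]).

**Lemma 2.1.** *We have $[\xi,ja]=j(\mathrm{ad}^*_\xi a)$. The double is the orthogonal direct sum of the central ideal $\mathfrak d_{\mathfrak z}=\mathfrak z\oplus j\mathfrak z^*$ and the ideals $\mathfrak d_i=\mathfrak k_i\oplus j\mathfrak k_i^*$. Each $\mathfrak d_i$ is either $\mathfrak k_i\ltimes\mathfrak k_i^*$ or $\mathfrak k_i^{\mathbb C}$. In the second case $j\mathfrak k_i^*=\sqrt{-1}\,\mathfrak k_i$, and the pairing is the imaginary part of the complex bilinear extension of an invariant inner product on $\mathfrak k_i$.*

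*Proof.* Invariance of the pairing gives $[\xi,a]=\mathrm{ad}_\xi^*a+\delta(\xi)^\sharp a$. Since $\delta(\xi)^\sharp a=[\xi,r^\sharp a]-r^\sharp\mathrm{ad}_\xi^*a$, the first formula follows. It implies $[ja,jb]\in\mathfrak g^\perp=\mathfrak g$.

The remaining brackets are therefore determined by the invariant alternating form $\phi(a,b,e)=\langle[ja,jb],je\rangle$. Expanding $\langle[a,b],e\rangle=0$ with $a=ja+r^\sharp a$ gives
$$\phi(a,b,e)=-\sum_{\rm cyc}\langle e,[r^\sharp a,r^\sharp b]\rangle.\tag{4}$$
Now $(\wedge^3\mathfrak g)^{\mathfrak g}=\wedge^3\mathfrak z\oplus\bigoplus_i(\wedge^3\mathfrak k_i)^{\mathfrak k_i}$, and the first component of $\phi$ vanishes by (4). This proves the decomposition.

Identify $\mathfrak k_i^*$ with $\mathfrak k_i$ by an invariant inner product. On $\mathfrak k_i$ we have $\phi(a,b,e)=\varepsilon_i([a,b],e)$ for some constant $\varepsilon_i$, so $[ja,jb]=\varepsilon_i[a,b]$. It suffices to show $\varepsilon_i\le0$, because rescaling the inner product then gives $\varepsilon_i\in\{0,-1\}$.

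Let $R:\mathfrak k_i\to\mathfrak k_i$ be the corresponding block of $r^\sharp$, and let $(e_p)$ be an orthonormal basis. Contracting (4) with the structure constants gives
$$\varepsilon_i\sum_{p,q}|[e_p,e_q]|^2=-3\Sigma,\qquad \Sigma=\sum_{p,q}([e_p,e_q],[Re_p,Re_q]).$$
The Jacobi identity gives
$$([a,b],[a',b'])+([b,a'],[a,b'])+([a',a],[b,b'])=0.$$
Substitute $(a,a',b,b')=(e_p,Re_p,e_q,Re_q)$ and sum. Since $R$ is skew, we get $2\Sigma=|\sum_p[e_p,Re_p]|^2\ge0$. ∎

Let $D_{\mathfrak k}$ be the simply connected group of $\mathfrak d_{\mathfrak k}=\bigoplus_i\mathfrak d_i$, and put $D=D_{\mathfrak k}\times\mathfrak d_{\mathfrak z}\supset\widetilde G$. The adjoint action of $\widetilde G$ on $\mathfrak d$ descends to $G$.

By Lemma 2.1, $X_0=D_{\mathfrak k}/K$ is a product of a Euclidean space and a symmetric space of noncompact type, and $D_{\mathfrak k}$ acts on it by isometries. The map
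$$\operatorname{Exp}:\mathfrak k^*\to X_0,\qquad\mu\mapsto\exp(-j\mu)K,$$
is a $K$-equivariant diffeomorphism.

Put
$$X=X_0\times\mathfrak z^*,\qquad Y=\mathfrak k^*\times\wedge^2\mathfrak z^*.$$
For each $c\in\wedge^2\mathfrak z^*$ we let $D$ act isometrically on $X$ as follows. The group $D_{\mathfrak k}$ acts on the first factor. An element $z+ja\in\mathfrak d_{\mathfrak z}$ generates the constant vector field $a-c(z,\cdot)$ on the second factor. The stabilizer algebra of $(\operatorname{Exp}\mu,y)$ is the Lagrangian subalgebra
$$\mathfrak l_{\mu,c}=\mathrm{Ad}_{\exp(-j\mu)}\mathfrak k\ \oplus\ \{z+j(c(z,\cdot)):z\in\mathfrak z\}.$$

**Lemma 2.2.** *For every $c$, the group $H$ acts simply transitively on $X$. In particular, $H$ is contractible and $D=H\widetilde G$.*

*Proof.* Suppose $a=r^\sharp a+ja$ lies in $\mathfrak h\cap\mathfrak l_{0,c}$. Then $a=c(z,\cdot)\in\mathfrak z^*$, where $z$ is the $\mathfrak z$-component of $r^\sharp a$. By (2), $z=0$, so $a=0$.

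Hence the $H$-orbit of the base point is open and has discrete stabilizer. An open orbit of isometries contains a ball of fixed radius about each of its points, so it is also closed. Thus $H\to X$ is a covering, and therefore a diffeomorphism. For $c=0$ we have $X=D/\widetilde G$, which gives the last claim. ∎

**Proposition 2.3.** *Let $\mathfrak l\subset\mathfrak d$ be a Lagrangian subalgebra such that $\mathrm{Ad}_g\mathfrak l\cap\mathfrak h=0$ for all $g\in G$. Then $\mathfrak l=\mathfrak l_{\mu,c}$ for a unique $(\mu,c)\in Y$.*

*The map $(\mu,c)\mapsto\mathfrak l_{\mu,c}$ is an immersion into the Grassmannian $\mathrm{Gr}(\mathfrak d)$. Every smooth map to $\mathrm{Gr}(\mathfrak d)$ with values in its image lifts to a smooth map to $Y$.*

*Proof.* Since $D=H\widetilde G$, we have $\mathfrak d=\mathfrak h\oplus\mathrm{Ad}_d\mathfrak l$ for every $d\in D$. Let $L$ be the simply connected group of $\mathfrak l$, and let $H\times L$ act on $D$ by $(h,l)\cdot d=hdl^{-1}$. All orbits are open, so there is only one. Thus $H\times L\to D$ is a covering. It is a diffeomorphism because $D$ is simply connected.

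It follows that $L\to D$ is injective. It also follows that $L$ is homotopy equivalent to $D$, and hence to $K$. Let $C$ be a maximal compact subgroup of $L$. By the Cartan–Malcev–Iwasawa theorem, $C$ is homotopy equivalent to $L$. The closed manifolds $C$ and $K$ are therefore homotopy equivalent, so $\dim C=\dim K$.

The group $C$ projects trivially to the vector group $\mathfrak d_{\mathfrak z}$. By Cartan's fixed point theorem it fixes a point $dK\in X_0$. Comparing dimensions gives $\mathrm{Lie}(C)=\mathrm{Ad}_d\mathfrak k$. Since $\mathfrak l$ is Lagrangian,
$$\mathrm{Ad}_d\mathfrak k\subset\mathfrak l\subset(\mathrm{Ad}_d\mathfrak k)^\perp=\mathrm{Ad}_d\mathfrak k\oplus\mathfrak d_{\mathfrak z}.$$
So $\mathfrak l=\mathrm{Ad}_d\mathfrak k\oplus\mathfrak l'$ with $\mathfrak l'$ Lagrangian in $\mathfrak d_{\mathfrak z}$.

If $a\in\mathfrak z^*$ and $ja\in\mathfrak l'$, then (2) gives $a=r^\sharp a+ja\in\mathfrak h\cap\mathrm{Ad}_{d^{-1}}\mathfrak l=0$. Hence $\mathfrak l'$ is the graph of a unique $c\in\wedge^2\mathfrak z^*$. This proves existence.

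If $d\in D_{\mathfrak k}$ normalizes $\mathfrak k$, then $K$ fixes $dK$. The only $K$-fixed vector of $\mathfrak k^*$ is $0$, so $d\in K$. Thus $dK\mapsto\mathrm{Ad}_d\mathfrak k$ identifies $X_0$ with an orbit in $\mathrm{Gr}(\mathfrak d_{\mathfrak k})$. Orbits of Lie group actions are weakly embedded submanifolds, and $c$ is a coordinate in a standard chart of $\mathrm{Gr}(\mathfrak d_{\mathfrak z})$. The remaining claims follow. ∎

## 3. The subalgebra attached to a point

For a compatible Poisson structure $\pi$ and a point $x\in M$, put
$$\mathfrak l_x=\{\eta+\rho_x^*\beta:\ \eta\in\mathfrak g,\ \beta\in T_x^*M,\ \rho_x\eta+\pi^\sharp\beta=0\}\subset\mathfrak d.$$
The next lemma goes back to [Dr, L2]. We include a proof in our conventions.

**Lemma 3.1.** *The subspace $\mathfrak l_x$ is a Lagrangian subalgebra, and $\mathfrak l_{gx}=\mathrm{Ad}_g\mathfrak l_x$. Moreover*
$$\dim(\mathfrak l_x\cap\mathfrak h)=\dim(\operatorname{im}\rho_x+\operatorname{im}\pi_x^\sharp)-\operatorname{rank}\pi_x,\tag{5}$$
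*and the first term on the right is constant on orbits.*

*Proof.* Skew-symmetry of $\pi$ shows that $\mathfrak l_x$ is isotropic. Its projection to $\mathfrak g$ is $V=\rho_x^{-1}(\operatorname{im}\pi_x^\sharp)$. Its intersection with $\mathfrak h$ is $\rho_x^*(\ker\pi_x^\sharp)$, which is the annihilator of $V$. So $\mathfrak l_x$ is Lagrangian and (5) holds.

In terms of the invariant bivector $P$ of (3),
$$\mathfrak l_x=\{\xi+j\rho_x^*\beta:\rho_x\xi+P^\sharp\beta=0\},\qquad\operatorname{im}\rho+\operatorname{im}\pi^\sharp=\operatorname{im}\rho+\operatorname{im}P^\sharp.$$
This gives equivariance and constancy on orbits.

Finally, take $y_i=\eta_i+\rho_x^*df_i\in\mathfrak l_x$ for $i=1,2,3$. Put $E_i=(\eta_i)_M$ and $Z_i=E_i+\{f_i,\cdot\}$, so that $Z_i(x)=0$. By (3), at the point $x$,
$$\begin{aligned}\langle[y_1,y_2],y_3\rangle&=\sum_{\rm cyc}\big([E_1,E_2]f_3+(L_{E_3}\pi)(df_1,df_2)\big)\\&=\sum_{\rm cyc}\big(Z_1E_2f_3-Z_2E_1f_3+Z_3\{f_1,f_2\}-\{f_3,\{f_1,f_2\}\}\big)=0.\end{aligned}$$
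Hence $[\mathfrak l_x,\mathfrak l_x]\subset\mathfrak l_x^\perp=\mathfrak l_x$. ∎

Now let $\omega$ be any symplectic form on a $G$-manifold $S$. Define $\alpha\in\Omega^1(S,\mathfrak h)$ by $\alpha_\xi:=\langle\alpha,\xi\rangle=\iota_\xi\omega$. We have
$$d\alpha_\xi(v,v')=-(L_\xi\pi)(\omega^\flat v,\omega^\flat v'),\qquad\rho^*\omega^\flat=-\alpha.$$
By (3), $\omega$ is therefore compatible if and only if $\alpha$ satisfies the Maurer–Cartan equation
$$d\alpha(v,v')+[\alpha(v),\alpha(v')]=0.\tag{6}$$
The Cartan calculus also gives
$$L_\eta\alpha_\xi-\iota_\xi d\alpha_\eta=\alpha_{[\eta,\xi]}.\tag{7}$$

**Lemma 3.2.** *Let $N$ be a $\mathfrak g$-manifold. Suppose $\alpha\in\Omega^1(N,\mathfrak h)$ satisfies (6), and suppose $B(\xi,\eta)=\alpha_\xi(\eta_N)$ is skew. Define $\Lambda:N\to\mathrm{Gr}(\mathfrak d)$ by*
$$\Lambda=\{\lambda_\xi:\xi\in\mathfrak g\},\qquad\lambda_\xi=\xi-\alpha(\xi_N)=\xi+B(\xi,\cdot).$$
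*Then (7) holds if and only if $d\Lambda(v)=\alpha(v)_{\mathrm{Gr}(\mathfrak d)}$ for all tangent vectors $v$.*

*Proof.* Put $a=\alpha(v)$. The second condition says that $v(\lambda_\xi)+[a,\lambda_\xi]\in\Lambda$ for all $\xi$. Since $\Lambda$ is Lagrangian, this means
$$v(B(\xi,\eta))+\langle a,[\lambda_\xi,\lambda_\eta]\rangle=0\quad\text{for all }\xi,\eta.$$
The first term equals $(L_\eta\alpha_\xi-\iota_\eta d\alpha_\xi)(v)$. By (6) and invariance of the pairing, the second equals $(\alpha_{[\xi,\eta]}-\iota_\xi d\alpha_\eta+\iota_\eta d\alpha_\xi)(v)$. Their sum vanishes exactly when (7) holds. ∎

## 4. A universal 2-form with average zero

By Lemma 2.2, for each $c$ there is a coframe $\theta\in\Omega^1(X,\mathfrak h)$ defined by $\theta(a_X)=a$ for $a\in\mathfrak h$. It satisfies (6), depends smoothly on $c$, and is invariant under translations of $\mathfrak z^*$.

The elements $\xi-\theta(\xi_X)$ span the stabilizer algebra at each point. This algebra is Lagrangian and depends $D$-equivariantly on the point. By Lemma 3.2, $\theta$ also satisfies (7).

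Regard $c$ as a form on $\mathfrak g$ with $\mathfrak k$ in its kernel, and put
$$b_{\mu,c}(\xi,\eta)=c(\xi,\eta)-\langle\mu,[\xi,\eta]\rangle.$$
Use $\operatorname{Exp}$ to identify $X$ with $\mathfrak g^*=\mathfrak k^*\times\mathfrak z^*$. Then $\widetilde G$ acts affinely, with generating vector fields
$$\xi_X(\mu,y)=-b_{\mu,c}(\xi,\cdot).\tag{8}$$

Let $\mathcal A^q=C^\infty(Y,\wedge^q\mathfrak g)$. We view its elements as families, with parameter $c$, of $q$-forms on $\mathfrak g^*$ that are invariant under translations of $\mathfrak z^*$. The operators $d,\iota_\xi,L_\xi$ act on $\mathcal A^\bullet$, and $\widetilde G$ acts through $K$. We write $d\xi$ for the differential of the linear function $\xi$ on $\mathfrak g^*$.

**Proposition 4.1.** *There is a smooth $K$-invariant function $f:Y\to\mathfrak z^*$ with the following property. After the change of coordinates $(\mu,y)\mapsto(\mu,y+f(\mu,c))$ on $X$, there are $\Omega\in\mathcal A^2$ and $\gamma\in\mathcal A^1$ such that*
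$$\Omega=d\gamma,\qquad\int_Kk^*\Omega\,dk=0,\qquad\iota_\xi\Omega=\theta_\xi-d\xi\quad(\xi\in\mathfrak g).\tag{9}$$

Such a change of coordinates commutes with $\widetilde G$ and with translations. It preserves (8), the spaces $\mathcal A^q$, and the stabilizers $\mathfrak l_{\mu,c}$.

*Proof.* Applying $d$ to (7) shows that $\xi\mapsto d\theta_\xi$ is a 1-cocycle of $\mathfrak k$ with values in $\mathcal A^2$. For any smooth Fréchet module $V$ of the compact connected group $K$, one has $H^\bullet(\mathfrak k,V)=H^\bullet(\mathfrak k)\otimes V^K$ [G2, §2.3]. Since $H^1(\mathfrak k)=0$, there is $\Omega\in\mathcal A^2$ with
$$L_\xi\Omega=d\theta_\xi\tag{10}$$
for $\xi\in\mathfrak k$. Subtracting its average, we may assume that $\Omega$ has average zero. Equation (10) also holds for $\xi\in\mathfrak z$: the left side vanishes by translation invariance, and the right side vanishes because $\delta(\xi)=0$.

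The form $d\Omega$ is invariant and has average zero, so it vanishes. The pullback of $\Omega$ to $\{0\}\times\mathfrak z^*$ is unchanged by averaging, so it vanishes too. The homotopy $(\mu,y)\mapsto(t\mu,y)$ therefore gives a primitive $\gamma\in\mathcal A^1$.

Put $\kappa_\xi=\theta_\xi-\iota_\xi\Omega$. By (7) and (10),
$$d\kappa_\xi=0,\qquad L_\eta\kappa_\xi=\kappa_{[\eta,\xi]}.$$
Hence $\kappa=d\Psi$ for a unique map $\Psi:\mathfrak g^*\to\mathfrak g^*$ with $\Psi(0)=0$. This map is $K$-equivariant and smooth in $c$. We now compute it.

Let $y\in\mathfrak z^*$. As an element of $\mathfrak h$, it equals $jy+r^\sharp y$ with $r^\sharp y\in\mathfrak k$. At points of $\{0\}\times\mathfrak z^*$ we therefore have $\theta(y)=y$. At these points $\Omega(\xi_X,y)=0$, because both arguments are tangent to $\mathfrak z^*$. So $\Psi(0,y)=(0,y)$. Translation invariance of $\kappa$ now gives
$$\Psi(\mu,y)=(F(\mu),\,y+f(\mu)),$$
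where $F$ is equivariant and $f$ is invariant. We suppress the parameter $c$.

Let $\xi$ lie in the stabilizer $\mathfrak k_\mu$. Along the ray $t\mapsto(t\mu,0)$ the field $\xi_X$ vanishes, and the velocity of the ray is $(j\mu)_X$. Both $\xi$ and $j\mu-\theta((j\mu)_X)$ lie in the isotropic space $\mathfrak l_{t\mu,c}$. Hence
$$\kappa_\xi((j\mu)_X)=\theta_\xi((j\mu)_X)=\langle\mu,\xi\rangle.$$
Integrating over $t\in[0,1]$ shows that $F(\mu)-\mu$ annihilates $\mathfrak k_\mu$. On the other hand, identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Equivariance gives $[\mu,F(\mu)]=0$, so $F(\mu)-\mu\in\mathfrak k_\mu$. Therefore $F(\mu)=\mu$.

So $\Psi$ is a change of coordinates of the required form, and in the new coordinates $\kappa_\xi=d\xi$. ∎

We use these coordinates from now on, and we view $\theta$ as a smooth function $Y\to GL(\mathfrak g^*)$. For $s\in[0,1]$ and $w\in Y$, put
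$$\theta^s(w)=\theta(sw),\qquad\gamma^s(w)=\gamma(sw),\qquad\Omega^s(w)=s\,\Omega(sw).$$
The right side of (8) is linear in $w=(\mu,c)$. So (9) gives
$$\Omega^s=d\gamma^s,\qquad\iota_\xi\Omega^s=\theta^s_\xi-d\xi,\qquad\Omega^0=0,\qquad\Omega^1=\Omega.\tag{11}$$

## 5. Proof of Theorem A

### Step 1. Moment data

A *moment datum* on a connected $G$-manifold $S$ consists of a smooth map $\mu:S\to\mathfrak k^*$, a constant $c\in\wedge^2\mathfrak z^*$, and a closed form $\nu\in\Omega^1(S,\mathfrak g^*)$. We require that the $\mathfrak k^*$-component of $\nu$ be $d\mu$ and that
$$\nu(\xi_S)=-b_{\mu,c}(\xi,\cdot).$$
Since $G$ is connected and $L_\xi\nu=d(\nu(\xi_S))$, both $\mu$ and $\nu$ are then equivariant.

Locally $\nu=d\Phi$ for a map $\Phi$ to $\mathfrak g^*$ with $\mathfrak k^*$-component $\mu$. This map is unique up to a translation in $\mathfrak z^*$, and it relates $\xi_S$ to $\xi_X$. So the pullback
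$$\Phi^*:\mathcal A^\bullet\to\Omega^\bullet(S),\qquad\Phi^*\beta=\beta(\mu,c)(\nu,\dots,\nu),$$
is globally defined. It commutes with $d$, with $\iota_\xi$, and with the group action. In particular, $\Phi^*\Omega$ has $G$-average zero.

We will use the following observation twice.

**(N)** *Let $\omega_0$ be nondegenerate and let $\omega_1=\omega_0+\Phi^*\beta$ with $\beta\in\mathcal A^2$. Suppose that $\iota_\xi\omega_1=\langle\Theta\nu,\xi\rangle$ for all $\xi$, where $\Theta:S\to GL(\mathfrak g^*)$. Then $\omega_1$ is nondegenerate.*

Indeed, if $v\in\ker\omega_1$ then $\nu(v)=0$. So $\iota_v\Phi^*\beta=0$, whence $\iota_v\omega_0=0$ and $v=0$.

### Step 2. From invariant to compatible structures

Let $\bar\pi$ be an admissible invariant Poisson structure, with associated function $\bar B$. On a leaf $(S,\bar\omega)$ put $\nu_\xi=\iota_\xi\bar\omega$. These forms are closed, and
$$d\bar B(\xi,\eta)=-\nu_{[\xi,\eta]}.\tag{12}$$
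Since $\bar\omega$ is closed and invariant, each $\bar B_x$ is a 2-cocycle of $\mathfrak g$. By Whitehead's lemmas, $(\mu,c)\mapsto b_{\mu,c}$ is a linear isomorphism from $Y$ onto the space of 2-cocycles. Thus $\bar B=b_{\mu,c}$ for a smooth map $(\mu,c):M\to Y$. By (12), $(\mu,c,\nu)$ is a moment datum on each leaf.

Define closed leafwise forms
$$\omega_s=\bar\omega+\Phi^*\Omega^s.$$
By (11), $\iota_\xi\omega_s=\langle\theta^s\nu,\xi\rangle$. By (N), each $\omega_s$ is symplectic.

Let $\pi_s$ be the bivector on $M$ defined by these leafwise forms. We have
$$\omega_s^\flat-\bar\omega^\flat=\nu^*(\Omega^s)^\sharp\nu,\qquad\nu^*=\bar\omega^\flat\rho,\qquad\nu=-(\theta^s)^{-1}\rho^*\omega_s^\flat.$$
Composing the first identity with $(\bar\omega^\flat)^{-1}$ on the left and $(\omega_s^\flat)^{-1}$ on the right gives
$$\pi_s^\sharp=\bar\pi^\sharp-\rho\circ(\Omega^s)^\sharp\circ(\theta^s)^{-1}\circ\rho^*,\tag{13}$$
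where $\Omega^s$ and $\theta^s$ are evaluated at $(\mu,c)$. So $\pi_s$ is smooth on $M$. It satisfies the Jacobi identity on each leaf of $\bar\pi$. Hence it is a Poisson structure with the same leaves.

For $s=1$ we have $\iota_\xi\omega_1=\Phi^*\theta_\xi$, and $\Phi^*\theta$ satisfies (6). Thus (3) holds on every leaf, and $\pi_1$ is compatible. It is admissible, because $\omega_1(\xi_M,\eta_M)=\theta_\xi(\eta_X)$ is a smooth function of $(\mu,c)$. Its leafwise average is $\bar\pi$.

### Step 3. From compatible to invariant structures

Let $\pi$ be admissible and compatible. Then
$$\mathfrak l_x=\{\xi+B_x(\xi,\cdot):\xi\in\mathfrak g\}$$
is transverse to $\mathfrak h$ and depends smoothly on $x$. By Lemma 3.1, it is a Lagrangian subalgebra all of whose $G$-conjugates are transverse to $\mathfrak h$. Proposition 2.3 gives a smooth map $(\mu,c):M\to Y$ with
$$\mathfrak l_x=\mathfrak l_{\mu(x),c(x)}.\tag{14}$$

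Fix a leaf $(S,\omega)$. The form $\alpha_\xi=\iota_\xi\omega$ satisfies (6) and (7). The map $X_0\times\wedge^2\mathfrak z^*\cong Y\to\mathrm{Gr}(\mathfrak d)$ is a $D$-equivariant immersion, where $D$ acts trivially on the second factor. So Lemma 3.2 shows that $c$ is constant on $S$ and that
$$d(\operatorname{Exp}\circ\mu)(v)=\alpha(v)_{X_0}\qquad(v\in TS).\tag{15}$$

The forms $\alpha$ and $\theta$ satisfy the same Maurer–Cartan equation, and $\theta$ is a coframe. By the Frobenius theorem, near any $x_0\in S$ there is a map $\Phi$ to $X=\mathfrak g^*$ with $\Phi^*\theta=\alpha$ and $\Phi(x_0)=(\mu(x_0),0)$. Along paths from $x_0$, its $X_0$-component solves the ordinary differential equation (15). So the $\mathfrak k^*$-component of $\Phi$ is $\mu$.

The globally defined form $\nu=\theta(\mu,c)^{-1}\alpha$ therefore equals $d\Phi$ locally. By (14), $\xi-\alpha(\xi_S)$ lies in the stabilizer of $\Phi(x)$. Hence $d\Phi(\xi_S)=\alpha(\xi_S)_X=\xi_X$. This shows that $(\mu,c,\nu)$ is a moment datum.

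Put $\omega'=\omega-\Phi^*\Omega$. This form is closed, and $\iota_\xi\omega'=\nu_\xi$ by (9). It is invariant because $\nu$ is closed, and nondegenerate by (N). Since $\Phi^*\Omega$ has average zero, $\omega'$ is the Haar average $\bar\omega$.

The moment datum that Step 2 attaches to $\bar\omega$ is exactly $(\mu,c,\nu)$, so $\omega=\omega_1$. The pointwise formula (13) with $s=1$ shows that $\bar\pi$ is smooth. It is admissible, since $\bar B=b_{\mu,c}$. Thus averaging is well defined, and the construction of Step 2 is its two-sided inverse.

### Step 4. The isotopy

Define $\zeta_s:Y\to\mathfrak g$ by $\zeta_s=-((\theta^s)^*)^{-1}\partial_s\gamma^s$, and put
$$V_s(x)=\rho_x\big(\zeta_s(\mu(x),c(x))\big).$$
This is a smooth time-dependent vector field on $M$. It is tangent to the orbits, which are compact, so its flow $\varphi_s$ exists for all $s\in[0,1]$.

On each leaf,
$$\iota_{V_s}\omega_s=\langle\theta^s\nu,\zeta_s\rangle=-\Phi^*\partial_s\gamma^s.$$
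Hence $L_{V_s}\omega_s+\partial_s\omega_s=0$, and so $\varphi_s^*\omega_s=\bar\omega$. In particular, $(\varphi_1)_*\bar\pi=\pi$. ∎

## 6. Proof of Theorem B

Now $\mathfrak z=0$. Identify $H=G^*$ with $X=D/K$ by $h\mapsto hK$. The action of $K$ becomes the dressing action. It descends to $G$, since $\operatorname{Exp}$ identifies it with the coadjoint action. Also $\theta=-dh\,h^{-1}$. So (1) says that the fields $\xi_M$ are tangent to the leaves and that $m^*\theta=\alpha$ on every leaf.

**(1)⇒(3).** Take $\mu$ as in (14) and put $m=\operatorname{Exp}\circ\mu$. This map is smooth on $M$. By Step 3 it is equivariant and satisfies $m^*\theta=\alpha$ on each leaf. Moreover $\iota_\xi\bar\omega=d\langle\mu,\xi\rangle$ on each leaf, so $\mu$ is the ordinary equivariant moment map of $\bar\pi$.

**(3)⇒(2).** This is immediate from the moment map equation.

**(2)⇒(1).** If $\xi_M=\pi^\sharp\beta_\xi$ for smooth forms $\beta_\xi$, then the flow of $\xi_M$ preserves each leaf. The function $B(\xi,\eta)=\pi(\beta_\xi,\beta_\eta)$ is smooth.

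**Uniqueness.** Let $m'$ be any equivariant moment map. Then $\alpha(\xi_M(x))=\theta(\xi_X(m'(x)))$. So $\mathfrak l_x$ is the stabilizer algebra of $m'(x)$. By Proposition 2.3, this determines $m'(x)$. ∎

## 7. Proof of Theorem C

Assume that $\mathfrak d$ is semisimple. By Lemma 2.1, $\mathfrak g=\mathfrak k$ and $\mathfrak d=\mathfrak k^{\mathbb C}$. The pairing is $\operatorname{Im}(\cdot,\cdot)$, where $(\cdot,\cdot)$ is complex bilinear, invariant, and positive definite on $\mathfrak k$. Call an element of $\mathfrak d$ *elliptic* if it is $D$-conjugate to an element of $\mathfrak k$.

**Proposition 7.1.** *Let $\mathfrak l\subset\mathfrak d$ be a Lagrangian subalgebra. If $N=\dim_{\mathbb R}(\mathrm{Ad}_g\mathfrak l\cap\mathfrak h)$ is independent of $g\in G$, then $N=0$.*

*Proof.* Since $D=HK$, we have $\dim(\mathfrak l\cap\mathfrak h')=N$ for every $D$-conjugate $\mathfrak h'$ of $\mathfrak h$. We will compare two choices of $\mathfrak h'$.

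*The conjugates of $\mathfrak h$.* By Lemma 2.2, they contain no nonzero elliptic element. Every nonzero real semisimple subalgebra of $\mathfrak d$ contains one, so $\mathfrak h$ is solvable. It therefore lies in a Borel subalgebra $\mathfrak b$. Being Lagrangian, it contains $\mathfrak b^\perp=[\mathfrak b,\mathfrak b]$. Thus for every Borel subalgebra $\mathfrak b'$ there is a conjugate $\mathfrak h'$ with
$$[\mathfrak b',\mathfrak b']\subset\mathfrak h'\subset\mathfrak b'.\tag{16}$$

*The structure of $\mathfrak l$.* We rederive the description due to Karolinsky [Ka]; see also [EL]. Choose a parabolic subalgebra $\mathfrak q$, possibly equal to $\mathfrak d$, that is minimal among those containing $\mathfrak l$. Write $\mathfrak q=\mathfrak s\oplus\mathfrak c\oplus\mathfrak u$. Here $\mathfrak u$ is the nilradical, and $\mathfrak s$ and $\mathfrak c$ are the derived algebra and the centre of a Levi factor. Since $\mathfrak u=\mathfrak q^\perp\subset\mathfrak l$, we have $\mathfrak l=\mathfrak l'\oplus\mathfrak u$ with $\mathfrak l'$ Lagrangian in $\mathfrak s\oplus\mathfrak c$.

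Let $\mathfrak e$ be the projection of $\mathfrak l'$ to $\mathfrak s$, and let $\mathfrak f$ be its complex span. By minimality, $\mathfrak f$ lies in no proper parabolic subalgebra of $\mathfrak s$. We claim that $\mathfrak f$ is semisimple.

By the Morozov–Borel–Tits theorem [BT], the normalizer of a nonzero subalgebra of nilpotent elements lies in a proper parabolic subalgebra. Applied to $[\mathfrak f,\operatorname{rad}\mathfrak f]$, this shows that the radical of $\mathfrak f$ is central. By the Jordan decomposition, the centralizer of any nonzero element of $\mathfrak s$ also lies in a proper parabolic subalgebra. So the radical is zero, as claimed.

Hence $\mathfrak e$ is semisimple, and $\mathfrak e=[\mathfrak l',\mathfrak l']\subset\mathfrak l'$. It follows that
$$\mathfrak l=\mathfrak e\oplus\mathfrak v\oplus\mathfrak u,$$
with $\mathfrak e$ Lagrangian in $\mathfrak s$ and $\mathfrak v$ Lagrangian in $\mathfrak c$.

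The ideal $\mathfrak e\cap\sqrt{-1}\,\mathfrak e$ of $\mathfrak e$ is complex semisimple, and $(\cdot,\cdot)$ vanishes on it. Its compact real form consists of elliptic elements, on which $(\cdot,\cdot)$ is positive definite. So this ideal is zero, and $\mathfrak e$ is a real form of $\mathfrak s$.

Put $p=\dim_{\mathbb R}\mathfrak v=\dim_{\mathbb C}\mathfrak c$. Since $\mathfrak u$ contains $p$ simple root spaces, $\dim_{\mathbb R}\mathfrak u\ge2p$. Below we use the standard structure theory of real forms [Kn, Ch. VI].

*A lower bound.* Let $\mathfrak n_0$ be the nilpotent part of an Iwasawa decomposition of $\mathfrak e$. Then $\mathfrak n_0\oplus\mathfrak u$ lies in $\mathfrak l$ and in the nilradical of some Borel subalgebra. By (16),
$$N\ge\dim\mathfrak n_0+2p.\tag{17}$$

*An upper bound.* Let $\mathfrak t_0\oplus\mathfrak a_0$ be a maximally compact Cartan subalgebra of $\mathfrak e$, with compact part $\mathfrak t_0$. It has no real roots, so $\mathfrak t_0$ contains a regular element $y$. The roots $\beta$ with $\beta(y)/\sqrt{-1}>0$ define a Borel subalgebra $\mathfrak b_{\mathfrak s}$ of $\mathfrak s$. Conjugation with respect to $\mathfrak e$ takes it to the opposite Borel subalgebra. Hence $\mathfrak e\cap\mathfrak b_{\mathfrak s}=\mathfrak t_0\oplus\mathfrak a_0$.

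Let $\mathfrak u^-$ be the nilradical opposite to $\mathfrak u$, and put $\mathfrak b'=\mathfrak b_{\mathfrak s}\oplus\mathfrak c\oplus\mathfrak u^-$. Then $\mathfrak l\cap\mathfrak b'=\mathfrak t_0\oplus\mathfrak a_0\oplus\mathfrak v$. The conjugate $\mathfrak h'$ in (16) meets $\mathfrak t_0$ trivially, because $\mathfrak t_0$ consists of elliptic elements. So
$$N\le\dim\mathfrak a_0+p.\tag{18}$$

*Conclusion.* We always have $\dim\mathfrak a_0\le\operatorname{rank}_{\mathbb R}\mathfrak e\le\dim\mathfrak n_0$. So (17) and (18) force
$$p=0,\qquad N=\dim\mathfrak a_0=\operatorname{rank}_{\mathbb R}\mathfrak e=\dim\mathfrak n_0.$$
The last equality says that every positive restricted root is simple and has multiplicity one. Every noncompact simple ideal of $\mathfrak e$ is therefore isomorphic to $\mathfrak{sl}_2(\mathbb R)$. So $\mathfrak e$ has a compact Cartan subalgebra. Thus $\mathfrak a_0=0$ and $N=0$. ∎

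*Proof of Theorem C.* If an orbit lies in a leaf, the rank is clearly constant along it.

Conversely, suppose that the rank is constant along $Gx$. By Lemma 3.1 and Proposition 7.1, $\mathfrak l_{gx}\cap\mathfrak h=0$ for all $g$. By (5), $\operatorname{im}\rho\subset\operatorname{im}\pi^\sharp$ along $Gx$. Since $\pi^\sharp$ has constant rank there, every smooth path in $Gx$ has velocity $\pi^\sharp\beta(t)$ for a smooth covector field $\beta(t)$ along it. Such a path stays in one leaf. So $Gx$ lies in a leaf.

If $\pi$ has constant rank on $M$, it follows that each $\xi_M$ is a section of the vector bundle $\operatorname{im}\pi^\sharp$. It therefore lifts to a smooth 1-form, and Theorems B and A apply. ∎

## 8. A consequence, and sharpness

Averaging commutes with equivariant diffeomorphisms, so the bijection of Theorem A transfers classification results for symplectic actions to Poisson actions.

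**Corollary 8.1.** *An equivariant diffeomorphism intertwines two compatible symplectic forms if and only if it intertwines their averages. If $M$ is closed, every smooth path $\omega_t$ of cohomologous compatible symplectic forms is induced by an equivariant isotopy.*

*Proof.* An equivariant diffeomorphism pulls compatible forms back to compatible forms. So the first claim follows from the injectivity in Theorem A. For the second, apply the usual equivariant Moser theorem to the cohomologous invariant symplectic forms $\bar\omega_t$, and then use the first claim. ∎

**Theorem A needs compactness and connectedness.** Let $\mathbb R^4\rtimes SO(4)$ act on $\mathbb R^4$. Alternatively, let $T^2\rtimes\mathbb Z/2$ act on $T^2$ by translations and a reflection. In either case the standard symplectic structure has bivector $r_M$, where $r$ lies in the second exterior power of the translation algebra.

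Since $[r,r]=0$, the cocycle $r-\mathrm{Ad}_gr$ defines a Poisson–Lie structure. The action is Poisson because $\pi-r_M=0$ is invariant. Neither action preserves any symplectic form. The first group is connected and acts properly, and the second is compact.

**Theorem B needs smoothness of $B$.** Take $G=SO(3)$ with $\pi_G=0$, and $M=\mathfrak{so}(3)^*$ with $\pi=|x|^2\pi_{\rm lin}$. The orbits are the leaves. Away from the origin, the unique equivariant moment map is $x/|x|^2$ up to sign convention. It does not extend over the origin.

**Theorem C fails whenever $\mathfrak d$ is not semisimple.** If $\mathfrak z\ne0$, take $M=G/[G,G]$ with $\pi=0$. This structure is compatible by (2).

Otherwise $\varepsilon_i=0$ for some $i$ in the proof of Lemma 2.1. By (4), the component of $r$ in $\wedge^2\mathfrak k_i$ then solves the classical Yang–Baxter equation. Let $G$ act by left translation on the adjoint group $M$ of $\mathfrak k_i$. Then $\pi=r_M$ is a compatible Poisson structure of constant rank. It is not symplectic, because $M$ is compact and $H^2(M,\mathbb R)=0$.

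In both cases the action is transitive, but $M$ is not a single leaf.
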